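\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle_h}

\begin{document}
\title{The Hele-Shaw obstacle problem without $BV$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillen, Kim and Mellet proved that, in the incompressible limit of the porous medium equation with a sign-changing source and injection at a fixed boundary, the right trace in time of the pressure solves an obstacle problem at every time. We give a short proof of this theorem, based on one energy identity and on weak compactness. It needs no $BV$ estimate and no bound on the boundary flux, and it applies to weak solutions of the limit equation however they are constructed. The existence of the trace, in the stronger topology of $H^1$, is part of the conclusion.
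\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\RR^n$ be the closure of a bounded open set with smooth boundary, and let $\Omega=\RR^n\setminus K$. The porous medium equation with growth and injection is
\begin{equation}\label{eq:pme}
\begin{cases}
\pa_t\rho_m=\Delta\rho_m^m+\lambda\rho_m & \text{in }\Omega\times(0,\infty),\\
\rho_m=f^{\frac1{m-1}} & \text{on }\pa K\times(0,\infty),\\
\rho_m(0)=\rho_m^0 & \text{in }\Omega,
\end{cases}
\end{equation}
and its pressure is $p_m=\frac m{m-1}\rho_m^{m-1}$. The rate $\lambda(x,t)$ is bounded and has no sign. As $m\to\infty$ one obtains the Hele-Shaw problem
\begin{equation}\label{eq:hs}
\pa_t\rho=\Delta p+\lambda\rho,\qquad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0,\qquad p=f\ \text{ on }\pa K.
\end{equation}
Where $\lambda<0$, the saturated set $\{\rho(t)=1\}$ can collapse instantly, and the pressure need not be positive throughout it. The main theorem of Guillen, Kim and Mellet \cite[Theorem 2.7]{GKM} accounts for this: at \emph{every} time $t\ge0$, the right trace of the pressure solves an obstacle problem in the saturated set.

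\medskip

The proof in \cite{GKM} has two stages. The first bounds the flux on $\pa K$, then differentiates \eqref{eq:pme} in space and time to get $BV$ estimates for $\rho_m$ and $p_m$. These give compactness and the existence of the trace. The second stage passes to the limit in an identity that combines the density and pressure equations, and then shrinks a time interval to a point. This method has been reused for other models, for instance in \cite{FHLZ}. A variant \cite[Proposition 2.8]{GKM} starts from \eqref{eq:hs}, but assumes that $p$ is $BV$ and satisfies the complementarity condition $p(\Delta p+\lambda)=0$.

For \emph{almost every} time, other arguments are available. Kim, Mellet and Wu \cite{KMW} obtain an obstacle problem for a chemotaxis model from a minimizing movement scheme. Collins, Jacobs and Kim \cite{CJK} obtain one from the weak formulation of a model with nondecreasing density. The complementarity condition, first derived from second order estimates \cite{PQV,DP}, is now known to follow from the weak equation; see \cite{J1,J2}. Statements for almost every time do not describe the collapses, which occur on a null set of times.

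\medskip

Our proof covers every time and requires no time regularity of the pressure. To explain it, suppose that $f$ does not depend on time. The function $\tau\mapsto\int p(s)\rho(\tau)\,dx$ is maximal at $\tau=s$, so $\pa_t\rho$ is orthogonal to $p$. Let $q$ be the solution of the obstacle problem at time $t$. Testing \eqref{eq:hs} with $p-q$ gives
\[
\int_t^{t+h}\!\!\int \na p\cdot\na(p-q)-\lambda\rho(p-q)\,dx\,ds=\int q\,\big(\rho(t+h)-\rho(t)\big)\,dx\le0 .
\]
This bounds the time average of $\int|\na(p-q)|^2$ by an expression that is \emph{linear} in $p-q$. Weak compactness is enough to let $h\to0$ in that expression, and its limit points are nonpositive by the variational inequality for $q$. Hence $p(s)\to q$ in $H^1$, in the mean, as $s\downarrow t$. The trace is thus constructed and identified in one step. The same energy identity, written for finite $m$, is the only gradient estimate needed for the limit $m\to\infty$.

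Several ingredients are borrowed. The sign of the right hand side above, and the averaging over $(t,t+h)$, come from \cite{GKM}. The orthogonality argument goes back to Maury, Roudneff-Chupin and Santambrogio \cite{MRS}, and our energy identity is a form of the chain rule of Alt and Luckhaus \cite{AL}. Its use to get strong convergence of $\na\rho_m^m$ follows Jacobs \cite{J1} and David \cite{Da}, and the upper barrier is of the type used in \cite{PQV}. The result also parallels a classical fact that we do not use: the right derivative of a flow governed by a maximal monotone operator is given by the minimal section \cite[Chapter III]{Br}. Our contribution is the direct comparison with $q$, which makes the $BV$ theory unnecessary.

\medskip

Section \ref{sec:results} contains the statements. Section \ref{sec:limit} proves the energy identity and the convergence as $m\to\infty$, and Section \ref{sec:obstacle} derives the obstacle problem. These sections form the whole proof. Appendix \ref{app} is not used in them; it recovers the remaining assertions of the convergence theorem of \cite{GKM}.

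\section{Notations and main results}\label{sec:results}

\subsection{Assumptions}
We take $m\ge2$ and write
\[
Q_T=\Omega\times(0,T),\qquad d(x)=\operatorname{dist}(x,K),\qquad \zeta_r=(1-d/r)_+ .
\]
Constants $C$ may depend on $T$, but not on $m$ or on the small parameter $h$.

\begin{assumption}\label{ass:data}
There is $\Lambda\ge1$ such that the following hold.
\begin{itemize}
\item[(i)] $|\lambda|\le\Lambda$, and $\lambda$ has a right trace $\lambda^+(t)$ at each $t\ge0$, in the sense that
\[
\frac1h\int_t^{t+h}|\lambda(\cdot,s)-\lambda^+(\cdot,t)|\,ds\to0\quad\text{in }L^1_{loc}(\Omega)\text{ as }h\downarrow0 .
\]
\item[(ii)] $f$ is Lipschitz on $\pa K\times[0,\infty)$ and $\Lambda^{-1}\le f\le\Lambda$.
\end{itemize}
\end{assumption}
We extend $f$ to a Lipschitz function on $\RR^n\times[0,\infty)$ with the same bounds.

\begin{assumption}\label{ass:init}
We have $0\le\rho_m^0\to\rho^0$ in $L^1(\Omega)$, and there are $c,M,R_0>0$, independent of $m$, such that $c\,\chi_{\{d<c\}}\le(\rho_m^0)^m\le M\chi_{B_{R_0}}$.
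\end{assumption}

These conditions are weaker than those of \cite{GKM}. There $\lambda$ is bounded and locally $BV$, which provides the trace in (i); see \cite[Chapter 2]{Gi}. Also, $(\rho_m^0)^m$ is placed there between the solutions of two fixed Poisson equations in bounded neighborhoods of $K$, whose values on $\pa K$ are $f^{m/(m-1)}\in[\Lambda^{-2},\Lambda^2]$. By the maximum principle, the upper one is bounded and the lower one is bounded away from zero near $K$, uniformly in $m$. We drop the bounds on $\na\rho_m^0$ and $\Delta(\rho_m^0)^m$ assumed in \cite{GKM}.

\subsection{The limit problem}

\begin{definition}\label{def:weak}
A pair $(\rho,p)$ is a weak solution of \eqref{eq:hs} if, for every $T>0$, it has bounded support in $Q_T$, $p\in L^2(0,T;H^1(\Omega))$, the equation holds in $\mathcal D'(Q_T)$, the constraints hold a.e., and $p=f$ on $\pa K$ in the sense of traces.
\end{definition}

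Given $T$, we choose $R$ so that $B_{R-1}$ contains $K$ and the support of $\rho(t)$ for $t\le T$. We work in $D=B_R\setminus K$, and space integrals are over $D$. The equation gives $\pa_t\rho\in L^2(0,T;H^{-1}(D))$, so $\rho$ has a representative in $C^{1/2}([0,T];H^{-1}(D))$, which we always use. Since it is bounded, this representative is weakly continuous in $L^2(D)$, and $0\le\rho(t)\le1$ for every $t$.

\begin{theorem}\label{thm:limit}
Under Assumptions \ref{ass:data} and \ref{ass:init}, every sequence $m\to\infty$ has a subsequence along which, for all $t\geq0$ and $T>0$,
\[
\rho_m(t)\rightharpoonup\rho(t)\ \text{ in }L^2(\Omega),\qquad p_m\to p\ \text{ in }L^2(Q_T),\qquad \rho_m^m\to p\ \text{ in }L^2(0,T;H^1(\Omega)).
\]
The limit is a weak solution of \eqref{eq:hs} with $\rho(0)=\rho^0$ and $p\in L^\infty(Q_T)$. There is $\delta>0$ such that $\rho(t)=1$ in $\{d<\delta\}$ for all $t\ge0$.
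\end{theorem}

\subsection{The pressure at a given time}
For a weak solution and $t\ge0$, set
\[
E_t=\Big\{v\in H^1(\Omega)\cap L^1(\Omega)\,;\ v\ge0,\ \ v=f(t)\text{ on }\pa K,\ \ \int_\Omega v\,(1-\rho(t))\,dx=0\Big\}.
\]
The last condition means that $v\rho(t)=v$ a.e. Hence $E_t$ is identified with a closed convex subset of $H^1(D)$, contained in a translate of $H^1_0(D)$. If $E_t\ne\emptyset$, then by Poincar\'e's inequality and the projection theorem the problem
\begin{equation}\label{eq:obstacle}
\min_{v\in E_t}\int\frac12|\na v|^2-\lambda^+(t)\,v\,dx
\end{equation}
has a unique solution $p^*(t)$. It is also the unique solution of
\begin{equation}\label{eq:vi}
q\in E_t,\qquad \int\na q\cdot\na(q-v)-\lambda^+(t)(q-v)\,dx\le0\quad\text{for all }v\in E_t .
\end{equation}

\begin{theorem}\label{thm:obstacle}
Let Assumption \ref{ass:data} hold and let $(\rho,p)$ be any weak solution of \eqref{eq:hs}. For every $t\ge0$ such that $E_t\neq\emptyset$,
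\begin{equation}\label{eq:trace}
\lim_{h\downarrow0}\ \frac1h\int_t^{t+h}\|p(s)-p^*(t)\|_{H^1(\Omega)}^2\,ds=0 .
\end{equation}
\end{theorem}

In \cite{GKM} the trace $p^+(t)$ is characterized by $\frac1h\int_t^{t+h}\|p(s)-p^+(t)\|_{L^1}\,ds\to0$. The two theorems therefore contain the main result of that paper.

\begin{corollary}[{\cite[Theorem 2.7]{GKM}}]\label{cor:main}
Under Assumptions \ref{ass:data} and \ref{ass:init}, let $(\rho_\infty,p_\infty)$ be a limit of $(\rho_m,p_m)$ in the sense of distributions, along a subsequence. For every $t\ge0$ the trace $p^+(t)$ of $p_\infty$ exists. It is the unique solution of \eqref{eq:obstacle}, or equivalently of \eqref{eq:vi}.
\end{corollary}

\begin{remark}\label{rem:ae}
For any weak solution we have $p(t)\in E_t$ for a.e.\ $t$. By \eqref{eq:trace} and Lebesgue's differentiation theorem, $p(t)=p^*(t)$ and $\lambda(t)=\lambda^+(t)$ for a.e.\ $t$. The choice $v=p(t)(1\pm\eps\eta)$ in \eqref{eq:vi}, with $\eta\in C_c^\infty(\Omega)$, then gives the complementarity condition. So both properties follow directly from the weak formulation, a point left open after Proposition 2.8 of \cite{GKM}.
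\end{remark}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

\subsection{Solutions for fixed $m$}
We take for granted the classical theory of \eqref{eq:pme} for fixed $m$; see \cite{Va,AL,Ot}. The problem has a unique nonnegative weak solution, which is bounded with bounded support in each $Q_T$ and satisfies
\[
\rho_m\in C([0,T];L^1(\Omega)),\qquad u_m:=\rho_m^m\in L^2(0,T;H^1(\Omega)).
\]
A subsolution and a supersolution in this class that are ordered at $t=0$ and on $\pa K$ remain ordered. Where $p_m>0$, the equation is equivalent to
\begin{equation}\label{eq:pressure}
\pa_tp_m=(m-1)p_m(\Delta p_m+\lambda)+|\na p_m|^2 .
\end{equation}

\subsection{Two barriers}

\begin{lemma}\label{lem:barriers}
For each $T>0$, the functions $\rho_m$ are supported in a fixed ball for $t\le T$, and
\begin{equation}\label{eq:bounds}
\rho_m\le C^{\frac1{m-1}},\qquad u_m\le C,\qquad |1-\rho_m|\,u_m+|p_m-u_m|\le \frac Cm\qquad\text{in }Q_T.
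\end{equation}
Moreover, $u_m\ge\Lambda(\delta-d)_+^2$ for some $\delta\in(0,1)$ independent of $m$ and $T$.
\end{lemma}

\begin{proof}
Let $P=\Lambda(r_0^2e^{4\Lambda t}-|x|^2)_+$. Where $P>0$ we have $\Delta P+\lambda\le0$ and $\pa_tP\ge|\na P|^2$, so $P$ is a supersolution of \eqref{eq:pressure} there. The associated density $(\frac{m-1}mP)^{1/(m-1)}$ is continuous and its $m$-th power is $C^1$, so it is a weak supersolution across the free boundary as well. If $r_0$ is large, independently of $m$, then $P\ge p_m$ at $t=0$ and on $\pa K$. Thus $p_m\le P$, which gives the support and the first two bounds. The third follows from the elementary inequality $r^k|1-r|\le k^{-1}\max(1,r^{2k})$ for $r\ge0$ and $k\ge1$, applied with $k=m-1$.

Let $\psi=\Lambda(\delta-d)_+^2$. For small $\delta$ this function is $C^{1,1}$, it is at most $1$, it lies below $u_m$ at $t=0$ and on $\pa K$, and
\[
\Delta\psi=2\Lambda\big(1-(\delta-d)\Delta d\big)\ge\Lambda\quad\text{in }\{d<\delta\}.
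\]
Hence $\psi^{1/m}$ is a stationary subsolution of \eqref{eq:pme}, and $u_m\ge\psi$.
\end{proof}

We can now fix $D$, as after Definition \ref{def:weak}, for all $m$ at once.

\subsection{The energy identity}

\begin{lemma}\label{lem:energy}
Let $(\rho,u,\Psi)$ be either $\big(\rho_m,\,u_m,\,\frac1{m+1}\int\rho_m^{m+1}dx\big)$, or $(\rho,p,0)$ where $(\rho,p)$ is a weak solution of \eqref{eq:hs}. Let $0\le a<b\le T$, and let $v\in H^1(D\times(a,b))$ satisfy $u-v\in L^2(a,b;H^1_0(D))$. Then
\begin{equation}\label{eq:energy}
\int_a^b\!\!\int\na u\cdot\na(u-v)-\lambda\rho(u-v)+\rho\,\pa_sv\,dx\,ds=\Big[\int\rho v\,dx-\Psi\Big]_a^b .
\end{equation}
\end{lemma}

\begin{proof}
In both cases $\Psi$ is continuous, $\rho$ is weakly continuous in $L^2(D)$, and
\begin{equation}\label{eq:convex}
\int u(s)\big(\rho(\tau)-\rho(s)\big)\,dx\le\Psi(\tau)-\Psi(s)\qquad\text{for a.e.\ $s$ and all $\tau$}.
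\end{equation}
In the first case \eqref{eq:convex} is the convexity of $r^{m+1}$. In the second it follows from $p\rho=p\ge0$ and $\rho\le1$.

Extend $\rho$, $v$ and $\Psi$ from $[a,b]$ to $\RR$ by their values at the endpoints. For $\eps\ne0$ let $\pa^\eps G(s)=(G(s+\eps)-G(s))/\eps$. We have
\[
u\,\pa^\eps\rho=(u-v)\,\pa^\eps\rho+\pa^\eps(\rho v)-\rho(\cdot+\eps)\,\pa^\eps v .
\]
As $\eps\to0$ from either side, $\pa^\eps\rho\to\Delta u+\lambda\rho$ in $L^2(a,b;H^{-1}(D))$, while $\pa^\eps v\to\pa_sv$ and $\rho(\cdot+\eps)\to\rho$ in $L^2(D\times(a,b))$. Also $\int_a^b\pa^\eps G\,ds\to[G]_a^b$ for every continuous $G$, in particular for $G=\int\rho v\,dx$. Therefore
\[
\lim_{\eps\to0}\int_a^b\!\!\int u\,\pa^\eps\rho\,dx\,ds=\Big[\int\rho v\,dx\Big]_a^b-\int_a^b\!\!\int\na u\cdot\na(u-v)-\lambda\rho(u-v)+\rho\,\pa_sv\,dx\,ds .
\]
By \eqref{eq:convex}, $\int u\,\pa^\eps\rho\,dx$ is at most $\pa^\eps\Psi$ when $\eps>0$ and at least $\pa^\eps\Psi$ when $\eps<0$. The limit is thus equal to $[\Psi]_a^b$.
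\end{proof}

\subsection{Passing to the limit}
The functions $v_m=\zeta_\delta f^{m/(m-1)}$ converge to $v=\zeta_\delta f$ in $W^{1,\infty}(Q_T)$, and $u_m-v_m\in L^2(0,T;H^1_0(D))$. Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:em}
\int_0^T\!\!\int|\na u_m|^2=\int_0^T\!\!\int\Big(\na u_m\cdot\na v_m+\lambda\rho_m(u_m-v_m)-\rho_m\pa_tv_m\Big)+\Big[\int\rho_mv_m-\frac{\rho_mu_m}{m+1}\Big]_0^T .
\end{equation}
By \eqref{eq:bounds} and Young's inequality, $u_m$ is bounded in $L^2(0,T;H^1(D))$. By the equation, $\rho_m$ is then bounded in $C^{1/2}([0,T];H^{-1}(D))$. Bounded subsets of $L^2(D)$ are precompact in $H^{-1}(D)$, so the Arzel\`a--Ascoli theorem gives a subsequence, which we choose diagonally in $T$, such that
\[
\rho_m\to\rho\ \text{ in }C([0,T];H^{-1}(D)),\qquad u_m\rightharpoonup p\ \text{ in }L^2(0,T;H^1(D)).
\]
In particular $\rho_m(t)\rightharpoonup\rho(t)$ in $L^2(D)$ for every $t$. The equation and the initial and boundary conditions are linear in $(\rho_m,u_m)$, so they pass to the limit. Lemma \ref{lem:barriers} gives $0\le\rho\le1$, $0\le p\le C$, and $\rho(t)=1$ in $\{d<\delta\}$. For $\eta\in C_c^\infty(D)$, pairing the strong limit of $\rho_m$ with the weak limit of $\eta u_m$ yields
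\[
\int_0^T\!\!\int(1-\rho)\,p\,\eta=\lim_{m\to\infty}\int_0^T\!\!\int(1-\rho_m)\,u_m\,\eta=0,
\]
by \eqref{eq:bounds}. Hence $(\rho,p)$ is a weak solution.

Finally, \eqref{eq:bounds} shows that $\rho_mu_m\rightharpoonup p=\rho p$, so we can pass to the limit in every term on the right of \eqref{eq:em}. By Lemma \ref{lem:energy} for $(\rho,p)$, the limit is $\int_0^T\!\int|\na p|^2$. Thus $\na u_m\to\na p$ strongly in $L^2$. Poincar\'e's inequality for $(u_m-v_m)-(p-v)$ gives $u_m\to p$ in $L^2(0,T;H^1(D))$, and \eqref{eq:bounds} gives $p_m\to p$ in $L^2(Q_T)$. \qed

\section{Proof of Theorem \ref{thm:obstacle} and Corollary \ref{cor:main}}\label{sec:obstacle}

Only the case $(\rho,p,0)$ of Lemma \ref{lem:energy} is used in the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{thm:obstacle}]
Fix $t$, take $T=t+1$, and write $q=p^*(t)$ and $\lambda^+=\lambda^+(t)$. For $0<h<1$ let $\av{G}=\frac1h\int_t^{t+h}G(s)\,ds$. Since $\rho$ is weakly continuous in $L^2(D)$ and $H^1(D)$ embeds compactly in $L^2(D)$, there is $\omega(h)\to0$ such that
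\begin{equation}\label{eq:omega}
\Big|\int\big(\rho(s)-\rho(t)\big)\,w\,dx\Big|\le\omega(h)\,\|w\|_{H^1}\qquad\text{for all }s\in[t,t+h],\ w\in H^1(D).
\end{equation}

First we match the boundary values of $q$ with those of $p(s)$. For $s\in[t,t+h]$ set
\[
g(s)=\big(f(s)-f(t)\big)\zeta_h,\qquad z(s)=p(s)-q-g(s)\in H^1_0(D).
\]
We have $g(t)=0$, $|g|\le Ch$ and $|\na g|+|\pa_sg|\le C$. Moreover $g$ is supported in the set $\{d\le h\}$, whose measure in $\Omega$ is at most $Ch$. In particular $\|g(s)\|_{H^1}^2\le Ch$. Lemma \ref{lem:energy} with $v=q+g$ gives
\[
\int_t^{t+h}\!\!\int\na p\cdot\na z-\lambda\rho z\,dx\,ds=\int q\,\big(\rho(t+h)-\rho(t)\big)\,dx+O(h^2)\le Ch^2,
\]
because $q\rho(t+h)\le q=q\rho(t)$. Substituting $\na p=\na z+\na(q+g)$ and dividing by $h$, we get
\begin{equation}\label{eq:key}
\av{\int|\na z|^2\,dx}\le\av{\int\lambda\rho z-\na(q+g)\cdot\na z\,dx}+Ch .
\end{equation}
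The inequalities of Poincar\'e and Young now show that $\av{\|z\|_{H^1}^2}\le C$, and hence that $\av{\|p\|_{H^1}^2}\le C$.

Next we freeze the coefficients in \eqref{eq:key}. Since $(1-\rho)p=0$,
\[
\lambda\rho z=\lambda^+z+(\lambda-\lambda^+)z+\lambda(1-\rho)(q+g).
\]
By Assumption \ref{ass:data}(i) and the boundedness of $\lambda$, we have $\av{\|\lambda-\lambda^+\|_{L^2(D)}^2}\to0$. By \eqref{eq:omega}, we have $0\le\int(1-\rho(s))q\,dx=\int(\rho(t)-\rho(s))q\,dx\le C\omega(h)$. The terms containing $g$ also tend to zero. So \eqref{eq:key} becomes
\begin{equation}\label{eq:linear}
\av{\int|\na z|^2\,dx}\le\ell\big(\av{z}\big)+o(1),\qquad\text{where }\ \ell(w)=\int\lambda^+w-\na q\cdot\na w\,dx .
\end{equation}

The averages $\av{z}$ are bounded in $H^1_0(D)$. Let $w$ be their weak limit along some sequence $h\to0$. Then $\av{p}\rightharpoonup q+w$, so $q+w$ is nonnegative, and it equals $f(t)$ on $\pa K$. Using $p(s)=p(s)\rho(s)$ and \eqref{eq:omega},
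\[
\int(q+w)(1-\rho(t))\,dx=\lim\av{\int p\,\big(\rho-\rho(t)\big)\,dx}=0 .
\]
Thus $q+w\in E_t$, and \eqref{eq:vi} says that $\ell(w)\le0$. This holds for every weak limit point, so $\limsup_{h\to0}\ell(\av{z})\le0$. By \eqref{eq:linear} and Poincar\'e's inequality, $\av{\|z\|_{H^1}^2}\to0$. Since $p-q=z+g$, this is \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:limit}, applied to the given subsequence, $(\rho_\infty,p_\infty)$ is a weak solution and $\zeta_\delta f(t)\in E_t$ for every $t\ge0$. So \eqref{eq:trace} holds for every $t\ge0$. Since the supports are bounded, it implies that $p^+(t)$ exists and equals $p^*(t)$.
\end{proof}

\appendix
\section{Strong convergence of the density and $BV$ regularity}\label{app}

The convergence theorem \cite[Theorem 2.4]{GKM} also asserts that $\rho_m$ converges strongly and that the limits are $BV$. Neither fact was needed above. We prove them here so that no part of that statement is lost. As in \cite{PQV,GKM}, the tool is Kato's inequality for fixed $m$; see \cite{Ca,Ot}. It states that if $\rho_1,\rho_2\ge0$ are bounded weak solutions of $\pa_t\rho_i=\Delta\rho_i^m+S_i$ in a cylinder, with $\rho_i^m\in L^2_tH^1_x$ and $S_i$ bounded, then
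\begin{equation}\label{eq:kato}
\pa_t|\rho_1-\rho_2|\le\Delta|\rho_1^m-\rho_2^m|+|S_1-S_2|\qquad\text{in }\mathcal D'.
\end{equation}

\begin{proposition}
In Theorem \ref{thm:limit}, $\rho_m\to\rho$ in $L^1(Q_T)$. If in addition $\lambda$ is $BV$ on bounded subsets of $\Omega\times(0,\infty)$ and $\na\rho_m^0$ is bounded in $L^1(\Omega)$, then $\rho,p\in BV(Q_T)$.
\end{proposition}

\begin{proof}
Let $0\le\eta\in C_c^\infty(D)$, and let $\tau_y$ be the translation by a small $y\in\RR^n$. Apply \eqref{eq:kato} to $\tau_y\rho_m$ and $\rho_m$ and test with $\eta$. The $L^2$ bound on $\na u_m$ and Gronwall's lemma give
\begin{equation}\label{eq:shift}
\sup_{t\le T}\int\eta\,|\tau_y\rho_m-\rho_m|\le C_\eta\Big(|y|+\int\eta\,|\tau_y\rho_m^0-\rho_m^0|+\int_0^T\!\!\int\eta\,|\tau_y\lambda-\lambda|\Big).
\end{equation}
The right hand side tends to zero with $y$, uniformly along our sequence. Since $\rho_m$ is bounded, the Riesz--Kolmogorov theorem gives $\rho_m(t)\to\rho(t)$ in $L^1(D)$ for every $t$, and hence in $L^1(Q_T)$.

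Under the additional hypotheses, the right hand side of \eqref{eq:shift} is at most $C_\eta|y|$. As $\rho$ is locally constant near $\pa D$, it follows that $\na\rho$ is a finite measure on $Q_T$. We already know that $\na p\in L^1(Q_T)$.

For a.e.\ $t$, Remark \ref{rem:ae} allows us to take $q=p(t)$ and $v=(p(t)-\eps\eta)_+$ in \eqref{eq:vi}. This gives $\int_{\{p>\eps\eta\}}\na p\cdot\na\eta\le\Lambda\int\eta$. Letting $\eps\to0$, we get $\Delta p\ge-\Lambda$. So $\rho+2\Lambda t$ is nondecreasing in time, and since it is bounded, $\pa_t\rho$ is a finite measure on $Q_T$.

It remains to bound $\pa_tp$. Let $-\Delta\varphi=1$ in $D$ with $\varphi=0$ on $\pa D$. For $w\in H^1(D)$ we have
\begin{equation}\label{eq:torsion}
-\int\na w\cdot\na\varphi\,dx=-\int w\,dx-\int_{\pa D}w\,\pa_\nu\varphi\,dS .
\end{equation}
With $w=p(t)$ this gives $\frac d{dt}\int\varphi\rho\le C$. The monotonicity of $\rho+2\Lambda t$ then yields $\int\varphi\,|\rho(h)-\rho^0|\le Ch$. Now put $r=|\rho_m(t+h)-\rho_m(t)|$ and $w=|u_m(t+h)-u_m(t)|$, so that $w\le Ch$ on $\pa D$. Testing \eqref{eq:kato} with $\varphi$, which is allowed by density in $H^1_0(D)$, and using \eqref{eq:torsion}, we find
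\[
\frac d{dt}\int\varphi r+\int w\le\Lambda\int\varphi r+Ch+C\int|\lambda(t+h)-\lambda(t)| .
\]
Gronwall's lemma and the limit $m\to\infty$ give
\[
\int_0^{T-h}\!\!\int|p(t+h)-p(t)|\le Ch+C\int\varphi\,|\rho(h)-\rho^0|\le Ch ,
\]
so $\pa_tp$ is a finite measure on $Q_T$.
\end{proof}

\begin{thebibliography}{FHLZ}

\bibitem[AL]{AL} H. W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem[Br]{Br} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem[Ca]{Ca} J. Carrillo, \emph{Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal. 147 (1999), 269--361.

\bibitem[CJK]{CJK} C. Collins, M. Jacobs and I. Kim, \emph{Free boundary regularity for tumor growth with nutrients and diffusion}, arXiv:2309.05971.

\bibitem[Da]{Da} N. David, \emph{Phenotypic heterogeneity in a model of tumor growth: existence of solutions and incompressible limit}, arXiv:2204.05590.

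\bibitem[DP]{DP} N. David and B. Perthame, \emph{Free boundary limit of a tumor growth model with nutrient}, J. Math. Pures Appl. 155 (2021), 62--82.

\bibitem[FHLZ]{FHLZ} Y. Feng, Q. He, J.-G. Liu and Z. Zhou, \emph{Nonsymmetric traveling wave solution to a Hele-Shaw type tumor growth model}, arXiv:2404.16353.

\bibitem[Gi]{Gi} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem[GKM]{GKM} N. Guillen, I. Kim and A. Mellet, \emph{A Hele-Shaw limit without monotonicity}, arXiv:2012.02365. Statements are numbered as in the arXiv version.

\bibitem[J1]{J1} M. Jacobs, \emph{Existence of solutions to reaction cross diffusion systems}, arXiv:2107.12412.

\bibitem[J2]{J2} M. Jacobs, \emph{Lagrangian solutions to the porous media equation and reaction diffusion systems}, arXiv:2208.01792.

\bibitem[KMW]{KMW} I. Kim, A. Mellet and Y. Wu, \emph{A density-constrained model for chemotaxis}, arXiv:2204.11912.

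\bibitem[MRS]{MRS} B. Maury, A. Roudneff-Chupin and F. Santambrogio, \emph{A macroscopic crowd motion model of gradient flow type}, Math. Models Methods Appl. Sci. 20 (2010), 1787--1821.

\bibitem[Ot]{Ot} F. Otto, \emph{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations 131 (1996), 20--38.

\bibitem[PQV]{PQV} B. Perthame, F. Quir\'os and J. L. V\'azquez, \emph{The Hele-Shaw asymptotics for mechanical models of tumor growth}, Arch. Ration. Mech. Anal. 212 (2014), 93--127.

\bibitem[Va]{Va} J. L. V\'azquez, \emph{The porous medium equation: mathematical theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
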